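\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{theorem}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\frako}{\mathfrak{o}}
\newcommand{\frakp}{\mathfrak{p}}
\newcommand{\Sh}{\widehat{S}}
\newcommand{\tE}{\tilde{\mathbf{E}}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\perf}{perf}

\begin{document}

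\title{Overconvergent descent over multivariate Robba rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly when the Cherbonnier--Colmez theorem, in its effective form, holds over a multivariate Robba ring with an absolute Frobenius lift and an action of a compact $p$-adic Lie group. The answer depends only on the action in characteristic $p$: every almost invariant function must be almost a $p$-th power. We also show that every action in characteristic $p$ with this property comes locally from a canonical Robba ring. Finally, we disprove Kedlaya's conjecture that locally analytic overconvergent Witt vectors are affinoid.
\end{abstract}

\maketitle

Fontaine's theory of $(\varphi,\Gamma)$-modules \cite{fontaine} describes $p$-adic Galois representations by matrices of Laurent series which need not converge anywhere. For the cyclotomic tower, Cherbonnier--Colmez \cite{cc} showed that a change of basis makes these series converge on an annulus. This theorem is what connects Galois representations with $p$-adic analysis.

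Many variants of Fontaine's ring are now in use, and Kedlaya \cite{ked} has placed them in one framework. One takes an affinoid algebra $A$ over $k((\pi))$, an overconvergent lift $S$ of $A$ (an \emph{integral Robba ring}), a Frobenius lift $\varphi$ on $S$, and a group $\Gamma$ of symmetries. These data admit \emph{overconvergent descent} if every \'etale $(\varphi,\Gamma)$-module over the completion $\Sh$ is defined over $S$. The introduction of \cite{ked} poses the problem of finding general conditions under which this happens.

Descent is known for toric towers over rigid spaces \cite{ab, kl} and for products of cyclotomic towers \cite{ckz, pz}, and it fails for Lubin--Tate towers \cite{fx}. The general results available are sufficient conditions, such as the Tate--Sen axioms \cite{bc} and the decompleting conditions of Kedlaya--Liu \cite{kl} and Diao--Moon--Yao \cite{dmy}. The latter grew out of \cite{ked-new}; they require the cochain complex of the cokernel of Frobenius to be strict exact in all degrees. A separate problem is whether a given action on $A$ lifts at all. This has been studied for fields of norms \cite{berger-lift, poyeton}, where Wei \cite{wei} recently constructed a lift for the anticyclotomic tower.

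In this paper we treat both problems for an arbitrary regular affinoid domain $A$ and an arbitrary compact $p$-adic Lie group $\Gamma$. Let $\Gamma_m$ be the subgroup of $p^m$-th powers in a uniform open subgroup of $\Gamma$. The \emph{rate} of a function $z$ is the lower limit of $p^{-m} v((\Gamma_m-1)z)$. We say that the action has \emph{height one} if, in the completed residue field at each Shilov point of $A$, the elements which are not $p$-th powers have bounded rate. Our results are as follows.
\begin{itemize}
\item
Height one implies overconvergent descent, for every equivariant lift $(S,\varphi)$ with $\varphi$ an absolute Frobenius lift. It is \emph{equivalent} to descent in its effective form, in which the radius for residually trivial $(\varphi,\Gamma_m)$-modules is at least a constant times $p^{-m}$. It is also equivalent to a spectral gap for $\Gamma$ on $A/A^p$, and to a bound on Artin--Schreier conductors (Theorem~\ref{T:main}).
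\item
Near each Shilov point, and after shrinking $\Gamma$, every height one action lifts to a Robba ring over $W(k)$ with a commuting $p$-power Frobenius lift (Theorem~\ref{T:lift}). Every other equivariant lift becomes a base extension of this one after completion (Theorem~\ref{T:unique}).
\item
The conjecture \cite[Conjecture~12.10]{ked}, that all locally analytic overconvergent Witt vectors come from multivariate Robba rings, is false (Theorem~\ref{T:conj}).
\end{itemize}
For instance, every automorphism $y_i \mapsto y_i + y_i^{p+1} + \cdots$ of $k[[y_1,\dots,y_n]]$, whatever its higher terms, gives rise to an $n$-variable Robba ring over which the Cherbonnier--Colmez theorem holds with $\Gamma = \ZZ_p$ (Example~\ref{exa:generic}). In the other direction, no compact $p$-adic Lie group gives effective descent over Berger's multivariate Lubin--Tate ring (Example~\ref{exa:berger}).

Our notion of effective descent includes modules killed by a power of the uniformizer; compare \cite{bc, gao} for uniform bounds on the radius and \cite{porat} for torsion coefficients. The necessity of height one uses this uniformity. We do not know whether descent without any bound on the radius can hold for an action which is not of height one.

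\begin{notation}
Let $\frako$ be a complete discrete valuation ring, of either characteristic, with uniformizer $\varpi$, valuation $\ord$, and perfect residue field $k$ of characteristic $p>0$. Let $q > 1$ be a power of $p$. Let $\Gamma$ be a compact $p$-adic Lie group, and let $\Gamma_0$ be a uniform open subgroup with topological generators $\gamma_1,\dots,\gamma_d$. By \cite{ddms}, the $p^m$-th powers in $\Gamma_0$ form an open normal subgroup $\Gamma_m$ of $\Gamma_0$, topologically generated by
\[
\Sigma_m = \{\gamma_1^{p^m},\dots,\gamma_d^{p^m}\},
\]
and $[\Gamma_i,\Gamma_j] \subseteq \Gamma_{i+j}$. We write norms additively and call them valuations. The \emph{gain} of an additive map $T$ is $\inf_{x \neq 0} (v(Tx) - v(x))$.
\end{notation}

\section{Rates}
\label{sec:rates}

We begin with semilinear algebra over a field. The rates defined here are a variant of the exponents of the super-H\"older vectors of Berger--Rozensztajn \cite{br}.

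\begin{hypothesis} \label{H:field}
Throughout \S\ref{sec:rates}, let $\ell$ be a field of characteristic $p$, complete for a discrete valuation $v$, with $[\ell:\ell^p] < \infty$. Suppose that $\Gamma_0$ acts continuously on $\ell$ and that $\gamma-1$ has gain at least $1$ for all $\gamma \in \Gamma_0$. Put $\ell_j = \ell^{p^j}$. Since $\gamma^{p^m}-1 = (\gamma-1)^{p^m}$, for $\gamma \in \Gamma_m$ the gain of $\gamma-1$ on $\ell_j$ is at least $p^{m+j}$.
\end{hypothesis}

\begin{defn}
A \emph{$\Gamma$-space} is a finite-dimensional vector space $V$ over some $\ell_j$, with a continuous semilinear action of an open subgroup of $\Gamma_0$. We freely increase $j$ and shrink the subgroup. Any two valuations on $V$ differ by a bounded function. Using the valuation defined by a basis, we find $i_0$ such that
\begin{equation} \label{eq:gain}
v((\gamma-1)x) \geq v(x) + p^{m-i_0} \qquad (m \geq i_0,\ \gamma \in \Gamma_m,\ x \in V).
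\end{equation}
For $\gamma \in \Gamma_0$ and $x \in V$, put
\[
\rho_\gamma(x) = \liminf_{m \to \infty} p^{-m} v((\gamma^{p^m}-1)x), \qquad
\rho(x) = \min_a \rho_{\gamma_a}(x) = \liminf_{m \to \infty} p^{-m} \inf_{\gamma \in \Gamma_m} v((\gamma-1)x).
\]
We call $\rho(x)$ the \emph{rate} of $x$; another choice of $\Gamma_0$ changes it by a bounded factor. For $\lambda>0$, define $V^{\gamma,\lambda} = \{\rho_\gamma \geq \lambda\}$ and $V^\lambda = \{\rho \geq \lambda\}$. We say that $V$ is \emph{slow} if $V^\lambda = 0$ for some $\lambda$.
\end{defn}

\begin{remark} \label{R:tensor}
By the Leibniz rule, the rate of a product is at least the minimum of the rates of the factors. Hence $\ell^\lambda$ is a subfield of $\ell$, and $V^{\gamma,\lambda}$ and $V^\lambda$ are $\ell_j$-subspaces once $p^j \geq \lambda$. (Superscripts $\lambda, \Lambda$ always refer to rates, never to powers.) For such $j$, if $U = U^\lambda$ and $V^\lambda = 0$, then $(U \otimes_{\ell_j} V)^\lambda = 0$, as one sees by expanding in a basis of $U$.

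The subspace $V^{\gamma,\lambda}$ is stable under $\Gamma_i$ for large $i$, so it is again a $\Gamma$-space. Indeed, for $g \in \Gamma_i$ we have $\gamma^{p^m} g = g \gamma^{p^m} h$ with $h \in \Gamma_{m+i}$. Then
\[
(\gamma^{p^m}-1) g x = g(\gamma^{p^m}-1)x + g\gamma^{p^m}(h-1)x,
\]
and \eqref{eq:gain} bounds the last term.
\end{remark}

The next lemma is modeled on the decomposition of differential modules by spectral radius \cite[Chapter~6]{ked-book}.

\begin{lemma} \label{L:decompose}
Let $V$ be a $\Gamma$-space, and take $\gamma \in \Gamma_0$ and $0 < \lambda < p^j$. There is a functorial decomposition $V = V^{\gamma,\lambda} \oplus V''$ of $\ell_j$-vector spaces with the following property. For some constant $C$ and all large $m$, the map $\gamma^{p^m}-1$ is bijective on $V''$ and
\[
v((\gamma^{p^m}-1)x) \leq v(x) + \lambda p^m + C \qquad (x \in V'').
\]
\end{lemma}
\begin{proof}
After replacing $(\gamma,\lambda)$ by $(\gamma^{p^i}, \lambda p^i)$, we may assume that $\gamma$ acts on $V$. Put $F = \ell_j$ and $\delta = \gamma-1$; the gain of $\delta$ on $F$ exceeds $\lambda$. Say that a $\gamma$-stable subquotient of $V$ has \emph{type I} if $\delta$ has gain at least $\lambda$ for some valuation. Say that it has \emph{type II} if $\delta$ is bijective and $\delta^{-1}$ has gain greater than $-\lambda$ for some valuation. Each type is closed under extensions: add a large constant to the valuation on the subobject.

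In an orthogonal basis, $\delta$ acts on coordinate vectors by $x \mapsto D \gamma(x) + \delta(x)$ for a matrix $D$. The second term has gain greater than $\lambda$. So the condition for type I is that $D$ has gain at least $\lambda$, and the condition for type II is that $D^{-1}$ exists and has gain greater than $-\lambda$.

We claim that an irreducible subquotient $W$ has one of the two types. It has a basis $e, \delta e, \dots, \delta^{h-1} e$, and $Pe = 0$ for some $P = \sum_{i=0}^h a_i \delta^i$ with $a_h = 1$. Let $t$ be the largest index at which $v(a_i) + i\lambda$ is minimal. Let $R$ be the completion of the twisted polynomial ring $F\{\delta\}$ for the Gauss valuation with $v(\delta) = \lambda$. Its graded ring is the commutative polynomial ring over the graded ring of $F$, and the symbol of $P$ has degree $t$. By Weierstrass division, $R/RP$ has basis $1,\dots,\delta^{t-1}$. It is thus a quotient of $W$, so $t = h$ or $t = 0$.

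If $t=h$, declare the $\delta^i e$ orthogonal of valuation $i\lambda$; the companion matrix $D$ then has gain at least $\lambda$. If $t = 0$, choose $\lambda' < \lambda$ with $v(a_0) \leq v(a_i) + i\lambda'$ for all $i$, and declare the $\delta^i e$ orthogonal of valuation $i\lambda'$; then $D^{-1}$ has gain at least $-\lambda'$. This proves the claim.

Now let $W_1, W_2$ have opposite types, with matrices $D_1,D_2$. Morphisms $W_2 \to W_1$, and extensions of $W_2$ by $W_1$, are computed by the kernel and cokernel of the operator
\[
X \mapsto D_1 \gamma(X) - X D_2 + \delta(X)
\]
on matrices. The term coming from the type II object is invertible and dominates the other two, so this operator is bijective. By induction on the dimension, $V$ is functorially the direct sum of an object $V'$ of type I and an object $V''$ of type II. We have $\rho_\gamma \geq \lambda$ on $V'$ and $\rho_\gamma < \lambda$ on $V'' \setminus \{0\}$, so $V' = V^{\gamma,\lambda}$. The inequality follows by iterating $\delta^{-1}$.
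\end{proof}

Part (c) below is a low-degree form of the Hochschild--Serre property of \cite{ked-hs}.

\begin{prop} \label{P:slow}
Let $V$ be a $\Gamma$-space and take $\lambda>0$.
\begin{enumerate}
\item[(a)]
The functor $V \mapsto V^\lambda$ is exact. In particular, $V/V^\lambda$ is slow, and subquotients and extensions of slow $\Gamma$-spaces are slow.
\item[(b)]
There is a constant $C$ such that for all large $m$ and all $x \in V$,
\[
\sup_{y \in V^\lambda} v(x-y) \geq \min_{\gamma \in \Sigma_m} v((\gamma-1)x) - Cp^m.
\]
\item[(c)]
If $V$ is slow and $\Gamma_0$ acts on $V$, then $H^0(\Gamma_0,V) = H^1(\Gamma_0,V) = 0$.
\end{enumerate}
\end{prop}
\begin{proof}
Put $V_0 = V$ and $V_a = V_{a-1}^{\gamma_a,\lambda}$, so that $V_d = V^\lambda$. By Remark~\ref{R:tensor} and Lemma~\ref{L:decompose}, each step is an exact functor on $\Gamma$-spaces. This proves (a).

For (b), write $b(x) = \min_{\gamma \in \Sigma_m} v((\gamma-1)x)$. If $x \in V_{a-1}$, then Lemma~\ref{L:decompose} gives $x' \in V_a$ with $v(x-x') \geq b(x) - \lambda p^m - O(1)$. The same lower bound then holds for $b(x')$. Applying this $d$ times gives (b).

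For (c), a vector fixed by an open subgroup has infinite rate, so $H^0(\Gamma_i,V) = 0$ for all $i$. By inflation-restriction, it suffices to show that every continuous cocycle becomes a coboundary on some open subgroup. This may be checked on $W = V_{a-1}/V_a$. Put $\gamma = \gamma_a$, and let $w: \Gamma_i \to W$ be a cocycle with $i$ large. After subtracting a coboundary, $w$ vanishes on $\gamma^{p^i}$ and its powers. For $g \in \Gamma_{i'}$ with $i' \geq i$, write $\gamma^{p^m} g = g h \gamma^{p^m}$ with $h \in \Gamma_{m+i'}$. The cocycle relation gives
\[
(\gamma^{p^m}-1) w(g) = g w(h).
\]
Put $n = p^{m+i'-i}$ and write $h = h_0^n$ with $h_0 \in \Gamma_i$. Then $w(h) = (h_0-1)^{n-1} w(h_0)$ has valuation at least $n - O(1)$. Hence $v(w(g)) \geq (p^{i'-i} - \lambda)p^m - O(1)$ for all large $m$, and $w$ vanishes on $\Gamma_{i'}$ once $p^{i'-i} > \lambda$.
\end{proof}

\begin{defn} \label{D:height one}
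The action on $\ell$ has \emph{height one} if $\rho$ is bounded on $\ell \setminus \ell^p$, that is, if $\ell^\lambda \subseteq \ell^p$ for some $\lambda$. By Proposition~\ref{P:slow}(a), this holds if and only if $\ell/\ell^p$ is slow. In that case $\ell_i/\ell_j$ is slow for all integers $i < j$.
\end{defn}

The following will be used only in \S\ref{sec:lifts}.

\begin{lemma} \label{L:derivations}
Suppose that the action on $\ell$ has height one, and let $V$ be a slow $\Gamma$-space over $\ell$. Then $\Der(\ell,V)$ is slow.
\end{lemma}
\begin{proof}
As $\lambda$ grows, the fields $\ell^\lambda$ pass through a finite chain $\ell = L_1 \supset L_2 \supset \cdots \supset L_t$ with $L_t \subseteq \ell^p$. Filter $\Der(\ell,V) = \Der_{L_t}(\ell,V)$ by the subspaces $\Der_{L_i}(\ell,V)$. Each graded piece embeds into $N \otimes_L V$, where $L \supset L'$ are consecutive fields in the chain and $N = \Der_{L'}(L,L)$. By Remark~\ref{R:tensor} and Proposition~\ref{P:slow}(a), it suffices to show that $N^\Lambda$ spans $N$ over $L$ for every $\Lambda$.

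All elements of $L \setminus L'$ have the same finite rate $\lambda$. Since $\rho(z^p) = p\rho(z)$, the field $L'$ contains $L^p$. The space $N^\Lambda$ is closed under brackets and $p$-th powers, and hence so is its $L$-span. If this span is not $N$, then Jacobson's Galois correspondence \cite[Chapter~IV, \S 8]{jacobson} gives an element $z \in L \setminus L'$ killed by $N^\Lambda$.

Choose $\lambda^+ \in (\lambda,2\lambda)$ smaller than every rate occurring in $L'$. Let $x_1,\dots,x_s$ be a $p$-basis of $L$ over $L'$. Fix $\gamma \in \Gamma_0$, and define $D_m \in N$ by $D_m(x_b) = (\gamma^{p^m}-1)x_b$. Any fixed $y \in L$ is a polynomial in the $x_b$ over $L'$, so Taylor expansion gives
\begin{equation} \label{eq:taylor}
v((\gamma^{p^m}-1)y - D_m y) \geq \lambda^+ p^m \qquad (m \gg 0).
\end{equation}
Fix a large $i$ and take $g \in \Sigma_i$. Apply \eqref{eq:taylor} to $y = g^{-1}x_b$, and note that $g \gamma^{p^m} g^{-1} \in \gamma^{p^m}\Gamma_{m+i}$. We obtain $v(gD_mg^{-1} - D_m) \geq \lambda^+ p^m - O(1)$. By Proposition~\ref{P:slow}(b), applied at the fixed level $i$, $D_m$ differs from an element of $N^\Lambda$ by a derivation of valuation at least $\lambda^+ p^m - O(1)$. Hence $v(D_m z) \geq \lambda^+ p^m - O(1)$, and \eqref{eq:taylor} gives $\rho_\gamma(z) \geq \lambda^+$. As $\gamma$ was arbitrary, this contradicts $\rho(z) = \lambda$.
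\end{proof}

\section{Height one actions on affinoid algebras}
\label{sec:affinoid}

\begin{hypothesis} \label{H:affinoid}
Throughout \S\ref{sec:affinoid} and \S\ref{sec:descent}, let $A$ be a regular affinoid algebra over $k((\pi))$ which is a domain, equipped with a continuous $k$-linear action of $\Gamma$. Choose $\Gamma_0$ small enough to act trivially on $A^\circ/\pi^2 A^\circ$.
\end{hypothesis}

\begin{defn}
The ring $A^\circ$ of power-bounded elements is normal and topologically of finite type over $k[[\pi]]$ \cite[\S 6.4.1]{bgr}. The minimal primes $\alpha$ over $\pi A^\circ$ are the \emph{Shilov points} of $A$. Each defines a discrete valuation $v_\alpha$, normalized by $v_\alpha(\pi) = 1$, and $v = \min_\alpha v_\alpha$ is the spectral valuation. Let $\ell_\alpha$ be the completion of $\Frac A$ for $v_\alpha$. Since Frobenius is finite on $A^\circ$, we have $\ell_\alpha = A \otimes_{A^q} \ell_\alpha^q$. By our choice of $\Gamma_0$, each $\ell_\alpha$ satisfies Hypothesis~\ref{H:field}. We say that the action on $A$ has \emph{height one} if the action on every $\ell_\alpha$ does.
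\end{defn}

\begin{defn}
Over a topological ring with commuting actions of $\varphi$ and $\Gamma$, a \emph{$(\varphi,\Gamma)$-module} is a finite projective module $N$ with commuting continuous semilinear actions of $\varphi$ and $\Gamma$, such that $\varphi^* N \to N$ is an isomorphism. (Over the rings considered below, all of these are \'etale.)

Let $N$ be a $(\varphi,\Gamma)$-module over $A$, where $\varphi(a) = a^q$. Give it a valuation $v$ by writing it as a summand of a free module. The function $v(\varphi x) - qv(x)$ is bounded, so we may replace $v$ by the equivalent valuation $\lim_j q^{-j} v(\varphi^j x)$. Then $v(\varphi x) = qv(x)$ and $\Gamma_0$ acts by isometries. Put
\[
v^\flat_q(x) = \sup_{y \in N} v(x - \varphi y).
\]
\end{defn}

\begin{prop} \label{P:linear}
Suppose that the action on $A$ has height one, and let $N$ be a $(\varphi,\Gamma)$-module over $A$. There is a constant $C$ such that the following hold for all large $m$.
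\begin{enumerate}
\item[(a)]
For $x \in N$, we have $\min_{\gamma \in \Sigma_m} v_q^\flat((\gamma-1)x) \leq v_q^\flat(x) + Cp^m$.
\item[(b)]
Suppose that $b \leq 0$ and $x, y_\gamma \in N$ satisfy $v((\gamma-1)x - (\varphi-1)y_\gamma) \geq b$ for $\gamma \in \Sigma_m$. Then there exists $u \in N$ such that
\[
v(x + (\varphi-1)u) \geq b - Cp^m, \qquad q v(y_\gamma + (\gamma-1)u) \geq b - Cp^m \quad (\gamma \in \Sigma_m).
\]
\end{enumerate}
\end{prop}
\begin{proof}
Since $A$ is regular, it is faithfully flat over $A^q$. Hence $N/\varphi(N) = (A/A^q) \otimes_{A^q} \varphi(N)$ is finite projective over $A^q$. So, up to a bounded function, $v_q^\flat$ is the minimum over $\alpha$ of the valuations on $N_\alpha/\varphi(N_\alpha)$, where $N_\alpha = N \otimes_A \ell_\alpha$. For every $j \geq 1$,
\[
N_\alpha/\varphi(N_\alpha) = (\ell_\alpha/\ell_\alpha^q) \otimes_{\ell_\alpha^{q^j}} \varphi^j(N_\alpha).
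\]
By \eqref{eq:gain}, all rates on $\varphi^j(N_\alpha)$ are at least $q^j p^{-i_0}$. Taking $j$ large, Remark~\ref{R:tensor} shows that $N_\alpha/\varphi(N_\alpha)$ is slow. Now (a) follows from Proposition~\ref{P:slow}(b).

For (b), let $g = Cp^m$ be the loss in (a). Modifying $x$ and the $y_\gamma$ by some $u$ preserves the hypothesis. We may thus assume that $a = v(x)$ satisfies either $a > -2$ or $a + 1 > \sup_u v(x + (\varphi-1)u)$. Since $v((\varphi-1)y_\gamma) \geq \min\{a,b\}$ and $b \leq 0$, we have $qv(y_\gamma) \geq \min\{a,b\}$. It remains to bound $a$, and we may assume $a \leq -2$.

If $v(x + \varphi u) > a+1$ for some $u$, then $v(u) = a/q \geq a+1$. This gives $v(x + (\varphi-1)u) \geq a+1$, a contradiction. Hence $v_q^\flat(x) \leq a+1$. On the other hand,
\[
v_q^\flat((\gamma-1)x) \geq \min\{v(y_\gamma), b\} \geq \min\{a/q, b\}.
\]
By (a), $a + 1 + g \geq \min\{a/q,b\}$, and so $a \geq b - 2g - 2$. This proves (b) after enlarging $C$.
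\end{proof}

When the action does not have height one, the following functions witness the failure.

\begin{lemma} \label{L:witness}
Suppose that the action on $A$ does not have height one. Let $\lambda \geq 1$ be a power of $p$. Then for all large $m$ there exists $x \in A$ such that, with $e = \lambda p^m$,
\[
v(x) \geq -e, \qquad v_p^\flat(x) < -e/2, \qquad v((\gamma-1)x) > 0 \quad (\gamma \in \Gamma_m).
\]
Moreover, $v(x + u^q - u) < -e/2$ for all $u \in A$ and all $q$.
\end{lemma}
\begin{proof}
Choose $\alpha$ and $z \in \ell_\alpha \setminus \ell_\alpha^p$ with $\rho(z) > 2\lambda$. After multiplying by $\pi^{p^j}$ for a large $j$, we have $v_\alpha(z) \geq 0$. The number $c = \sup_{y \in \ell_\alpha} v_\alpha(z - y^p)$ is finite. Take $m \geq 1$ so large that $e > 2c$ and $v_\alpha((\gamma-1)z) \geq 2e$ for all $\gamma \in \Gamma_m$.

Choose $a,b \in A^\circ$ with $v_\alpha(b) = 0$ and $v_\alpha(z - a/b) \geq 2e$. After multiplying both by a suitable element of $A^\circ$, we also have $v_\beta(b) > 0$ at the other Shilov points $\beta$. For large $j$, the element $z' = ab^{p^j-1} \in A^\circ$ satisfies $v_\alpha(z' - b^{p^j}z) \geq 2e$ and $v_\beta(z') \geq 2e$ for $\beta \neq \alpha$. Hence $v_p^\flat(z') \leq c$, and $v((\gamma-1)z') \geq 2e$ for $\gamma \in \Gamma_m$. Since $v((\gamma-1)\pi^{-e}) \geq e(p^m-1) > 0$, the element $x = \pi^{-e} z'$ has the first three properties.

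Finally, suppose that $v(x + u^q - u) \geq -e/2$. Then $v(u) \geq -e/q$, so $v(x+u^q) \geq -e/2$. This contradicts $v_p^\flat(x) < -e/2$.
\end{proof}

\section{Overconvergent descent}
\label{sec:descent}

\begin{defn}
We recall the rings of \cite[\S 2]{ked}. For a finite set of variables $T$ and $r>0$, let $P^r$ be the ring of series $\sum a_{ij} \pi^i T^j$ over $\frako$, with $i \in \ZZ$, such that $\ord(a_{ij}) + ri \to \infty$. It carries the norm $\left|\bullet\right|_r = \max |a_{ij}| |\varpi|^{ri}$. Put $P = \bigcup_r P^r$. A \emph{dagger lift} of $A$ is an $\frako$-flat quotient $S$ of $P$ with $S/\varpi S = A$. It is noetherian, and $\varpi$ lies in its Jacobson radical \cite[Lemma~2.2, Remark~2.5]{ked}. Let $S^r$ be the image of $P^r$, with the quotient norm, and let $\Sh$ be the $\varpi$-adic completion of $S$. In \cite{ked}, the rings $S$ and $\Sh$ are denoted $\mathcal{R}_A^{\mathrm{int}}$ and $\mathcal{E}_A^{\mathrm{int}}$. Continuity refers to the weak topology, which is the inverse limit of the $\pi$-adic topologies on the $S/\varpi^n S$.

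After adding variables, we assume that $k[[\pi]]\langle T \rangle \to A^\circ$ is surjective. This does not change $S^r$ for small $r$ \cite[Corollary~2.13]{ked}. For a positive integer $s$, it is convenient to express $\left|\bullet\right|_{1/s}$ through the integer-valued valuation
\[
w_s\Bigl(\sum a_{ij}\pi^i T^j\Bigr) = \min_{i,j} \{ i + s \ord(a_{ij}) \}.
\]
We also write $w_s$ for the quotient valuation on $S^{1/s}$, extended by $-\infty$ to the rest of $S$. It is nondecreasing in $s$, and $v(\overline{a}) \geq w_s(a)$. By lifting coefficients, each $x \in A$ has a lift $\langle x \rangle \in S$ with $w_s(\langle x \rangle) \geq \lfloor v(x) \rfloor$ for all $s$.
\end{defn}

\begin{hypothesis} \label{H:lift}
For the rest of \S\ref{sec:descent}, fix a dagger lift $S$ of $A$ and a continuous endomorphism $\varphi$ of $S$ which lifts $a \mapsto a^q$, preserves $\frako$, and fixes $\varpi$. Fix also a continuous $\frako$-linear action of $\Gamma$ on $S$ which lifts the action on $A$ and commutes with $\varphi$. We call these data an \emph{equivariant lift}.
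\end{hypothesis}

\begin{defn}
As in \cite[Definition~8.4]{ked}, we say that \emph{overconvergent descent} holds if base extension of $(\varphi,\Gamma)$-modules from $S$ to $\Sh$ is an equivalence of categories.

We say that \emph{effective descent} holds if there exists $c>0$ with the following property. Let $m \geq 0$ and $1 \leq h \leq \infty$, and let $M$ be a $(\varphi,\Gamma_m)$-module over $\Sh/\varpi^h \Sh$ (where $\varpi^\infty = 0$). Then every basis of $M/\varpi M$ fixed by $\varphi$ and $\Gamma_m$ lifts to a basis of $M$ on which $\varphi$ acts through a matrix $F$ over $S^r$ with $|F-1|_r < 1$, where $r = cp^{-m}$.
\end{defn}

\begin{lemma} \label{L:estimates}
There exists $s_0$ such that for all $s \geq s_0$, all $a \in S$, and all $\gamma \in \bigcup_m \Sigma_m$,
\[
w_s(\varpi a) = s + w_s(a), \qquad w_{qs}(\varphi a) \geq q w_s(a), \qquad w_s(\gamma a) \geq w_s(a).
\]
\end{lemma}
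\begin{proof}
If $a \in S$ has reduction in $A^\circ$, then writing $a = \langle \overline{a} \rangle + \varpi a'$ shows that $w_s(a) \geq 0$ for large $s$. The same holds in $P$.

Choose $f_1,\dots,f_t \in \ker(P \to S)$ whose reductions generate the kernel of $k[[\pi]]\langle T \rangle \to A$, and take $s$ so large that all $w_s(f_j) \geq 0$. Let $g \in P$ lift $\varpi a$, with $w_s(g) = b$. Then $\overline{g} = \sum z_j \overline{f}_j$ with $z_j \in \pi^b k[[\pi]]\langle T \rangle$. Hence $g - \sum \langle z_j \rangle f_j = \varpi g'$ with $w_s(g') \geq b-s$. By flatness, $g'$ lifts $a$. This proves the nontrivial half of the equality.

Next, let $(\sigma,t)$ be $(\varphi,q)$ or one of the pairs $(\gamma_i,1)$. For large $s$, the elements $(\sigma(\pi)/\pi^t)^{\pm 1}$ and the images under $\sigma$ of the variables $T$ all have $w_s \geq 0$. The inequality $w_{ts}(\sigma a) \geq t w_s(a)$ then follows term by term. For $t=1$ it passes to powers of $\sigma$.
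\end{proof}

The next statement is \cite[Lemma~7.7(a)]{ked}; we include a proof for completeness.

\begin{lemma} \label{L:fully faithful}
Base extension of $\varphi$-modules from $S$ to $\Sh$ is fully faithful.
\end{lemma}
\begin{proof}
Using internal Homs, it suffices to show that a column vector $x$ over $\Sh$ has entries in $S$ if $\varphi(x) = Hx$ for a matrix $H$ over $S$. Choose integers $s \geq s_0$ and $c \geq 0$ with $w_s(H) \geq -c$. Write $x = \sum \varpi^n \langle x_n \rangle$. We show by induction that $v(x_n) \geq -c-ns$, so that the sum converges for $w_{s+1}$.

Let $x'$ be the sum of the terms of index less than $n$. Then $w_s(x') \geq -c$, so $w_{qs}(Hx' - \varphi(x')) \geq -qc$. Dividing by $\varpi^n$ and reducing gives $v(x_n^q - \overline{H}x_n) \geq -q(c+ns)$. If $v(x_n) < -c-ns$, the left side equals $qv(x_n)$, a contradiction.
\end{proof}

We now lift Proposition~\ref{P:linear} from $A$ to $S$. The principle is that a constant loss at each power of $\varpi$ leads to poles of linearly growing order, which is the condition of overconvergence.

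\begin{prop} \label{P:descent}
If the action on $A$ has height one, then overconvergent descent and effective descent both hold.
\end{prop}
\begin{proof}
Let $M$ be a $(\varphi,\Gamma)$-module over $\Sh$. An idempotent matrix over $A$ lifts to $S$: for any lift $e_0$, the usual correction is a power series in $e_0^2 - e_0$, which converges for $w_s$ when $s$ is large. We may thus identify $M$ with $e\Sh^t$ for an idempotent matrix $e$ over $S$. Then $\varphi$ and $\gamma$ act through matrices $F = eF\varphi(e)$ and $G_\gamma = eG_\gamma\gamma(e)$ with
\begin{equation} \label{eq:commute}
F\varphi(G_\gamma) = G_\gamma \gamma(F).
\end{equation}
Put $N = \End_A(M/\varpi M)$, and fix $m$ for which Proposition~\ref{P:linear} applies to $N$. Below, $\gamma$ runs over $\Sigma_m$.

We will modify the identification of $M$ step by step, and construct expansions $F = \sum F_n$ and $G_\gamma = \sum G_{\gamma,n}$. Here $F_n = eF_n\varphi(e)$ and $G_{\gamma,n} = eG_{\gamma,n}\gamma(e)$ will have entries in $\varpi^n S$. Choose $F_0$ and $G_{\gamma,0}$ with the correct reductions. Fix integers $s \geq s_0$ and $c \geq 0$ such that $e$, $F_0$, $G_{\gamma,0}$ all have $w_s \geq -c$.

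Suppose that the terms of index less than $n$ have been constructed, with sums $F'$ and $G'_\gamma$. There are unique $x,y_\gamma \in N$ such that $F \equiv (1+\varpi^n x)F'$ and $G_\gamma \equiv (1+\varpi^n y_\gamma)G'_\gamma$ modulo $\varpi^{n+1}$. Put
\[
\Delta_\gamma = \sum_{i,j<n,\ i+j \leq n} \bigl(F_i\varphi(G_{\gamma,j}) - G_{\gamma,j}\gamma(F_i)\bigr).
\]
By \eqref{eq:commute},
\[
\Delta_\gamma \equiv \varpi^n \bigl((\gamma-1)x - (\varphi-1)y_\gamma\bigr) F\varphi(G_\gamma) \pmod{\varpi^{n+1}}.
\]
Modifying the identification of $M$ by $1 + \varpi^n u$ adds $(\varphi-1)u$ to $x$ and $(\gamma-1)u$ to $y_\gamma$. Choose $u$ by Proposition~\ref{P:linear}(b), and then put
\[
F_n = \varpi^n e \langle x\overline{F} \rangle \varphi(e), \qquad G_{\gamma,n} = \varpi^n e \langle y_\gamma \overline{G}_\gamma \rangle \gamma(e).
\]
If $\beta \leq 0$ and all $w_{qs}(\Delta_\gamma) \geq q\beta$, then by Lemma~\ref{L:estimates} we may take $b = q(\beta - ns) - O(1)$ in Proposition~\ref{P:linear}(b). Multiplication by a fixed matrix loses a bounded amount. So there is a positive integer $C$, independent of $n$ and $\beta$, such that
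\begin{equation} \label{eq:step}
w_{qs}(F_n) \geq q(\beta - C), \qquad w_s(G_{\gamma,n}) \geq \beta - C.
\end{equation}

Put $\mu = 2C+2c$, $\beta_0 = -c$, and $\beta_n = C - n\mu$ for $n \geq 1$. We claim that we can achieve
\[
w_{qs}(F_n) \geq q\beta_n, \qquad w_s(G_{\gamma,n}) \geq \beta_n
\]
for all $n$. Assume this for indices less than $n$. Since every $\beta_j \leq 0$, Lemma~\ref{L:estimates} shows that the term $(i,j)$ of $\Delta_\gamma$ has $w_{qs} \geq q(\beta_i + \beta_j)$. According as two, one, or none of $i,j$ are positive, $\beta_i+\beta_j$ is at least
\[
2C - n\mu, \qquad C - (n-1)\mu - c, \qquad \text{or} \qquad -2c.
\]
Each of these is at least $\beta = 2C - n\mu$, and $\beta \leq 0$. Now \eqref{eq:step} gives the claim for $n$.

The modifications converge $\varpi$-adically. For $s' = s + \mu + 1$ and $n \geq 1$, Lemma~\ref{L:estimates} gives $w_{qs'}(F_n) \geq q(C+n)$. Hence in the limit $F$ has entries in $S^r$ and $|F - F_0|_r < 1$, where $r = 1/(qs')$. As $\varpi$ lies in the Jacobson radical of $S$, the matrix $F$ makes $eS^t$ into a $\varphi$-module over $S$. By Lemma~\ref{L:fully faithful}, it is preserved by every element of $\Gamma$. Together with that lemma, this proves overconvergent descent.

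For effective descent, it suffices to treat large $m$. Run the same construction for $n<h$, with $e = F_0 = G_{\gamma,0} = 1$, $s = s_0$, and $c = 0$. Now $N$ is a direct sum of copies of $A$, and we apply Proposition~\ref{P:linear} to each matrix entry separately. Thus $C = O(p^m)$ independently of $M$, and so $1/r = O(p^m)$.
\end{proof}

Define the \emph{conductor} of a class in $H^1_{\text{\'et}}(A,\ZZ/p) = A/\{u^p - u\}$ to be the infimum of $\max\{0,-v(x)\}$ over its representatives $x$.

\begin{theorem} \label{T:main}
Under Hypothesis~\ref{H:affinoid}, the following conditions are equivalent.
\begin{enumerate}
\item[(a)]
The action on $A$ has height one.
\item[(b)]
The action on $A/A^p$ has a spectral gap: there is a constant $g$ such that
\[
\min_{1 \leq i \leq d} v_p^\flat((\gamma_i-1)x) \leq v_p^\flat(x) + g \qquad (x \in A).
\]
\item[(c)]
The $\Gamma_m$-invariant classes in $H^1_{\text{\'et}}(A,\ZZ/p)$ have conductor $O(p^m)$.
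\end{enumerate}
For any equivariant lift as in Hypothesis~\ref{H:lift}, they are also equivalent to the following.
\begin{enumerate}
\item[(d)]
Effective descent holds.
\end{enumerate}
When these conditions hold, every equivariant lift admits overconvergent descent.
\end{theorem}
\begin{proof}
Assume (a), and apply Proposition~\ref{P:linear} with $q=p$ and $N=A$. Part (a) for a single $m$ gives (b), because $\gamma_i^{p^m}-1$ is a power of $\gamma_i-1$. Part (b) with $b=0$ gives (c). Proposition~\ref{P:descent} gives (d) and the last assertion.

Now assume that (a) fails. Take $\lambda$ arbitrarily large, and take $m$, $e = \lambda p^m$, and $x$ as in Lemma~\ref{L:witness}.

If (b) holds, there is a product $\Pi$ of $dp^m$ factors $\gamma_i - 1$ with $v_p^\flat(\Pi x) < -e/2 + dgp^m$. The graded ring of $\FF_p[[\Gamma_0]]$ is a polynomial ring on the symbols of the $\gamma_i - 1$ \cite[Chapter~7]{ddms}, so $\Pi$ vanishes in $\FF_p[\Gamma_0/\Gamma_m]$. Hence $v(\Pi x) > 0$. This is a contradiction for $\lambda > 2dg$.

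For $\gamma \in \Gamma_m$, put $y_\gamma = -\sum_{i \geq 0} ((\gamma-1)x)^{q^i}$. This is a continuous cocycle with $y_\gamma^q - y_\gamma = (\gamma-1)x$. Taking $q = p$, we see that the class of $x$ is $\Gamma_m$-invariant. Its conductor is at least $e/2$, so (c) fails.

Finally, $F = 1 + \varpi x$ and $G_\gamma = 1 + \varpi y_\gamma$ define a $(\varphi,\Gamma_m)$-module of rank one over $S/\varpi^2 S$. On any basis with the same reduction, $\varphi$ acts by $1 + \varpi(x + u^q - u)$ for some $u \in A$. If (d) holds, then Lemma~\ref{L:estimates} gives $u$ with $v(x + u^q - u) \geq -\max\{s_0, \lceil p^m/c \rceil\}$. For large $\lambda$, this contradicts Lemma~\ref{L:witness}.
\end{proof}

\section{Canonical lifts}
\label{sec:lifts}

Theorem~\ref{T:main} takes an equivariant lift as given. We next show that a height one action has at most one such lift after completion, and that locally it has one. The deformation theory is parallel to that of the Nori--Srinivas canonical lift of an ordinary variety with trivial tangent bundle \cite[Appendix]{ms}. Lemma~\ref{L:derivations} replaces the two hypotheses used there.

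Let $\tilde{S}$ be the $\varpi$-adic completion of $W(A_{\perf}) \otimes_{W(k)} \frako$. For any equivariant lift, the completion of $\varinjlim_\varphi \Sh$ is flat over $\frako$ with reduction $A_{\perf}$, and so is canonically $\tilde{S}$. We thus obtain a $\Gamma$-equivariant embedding $\Sh \to \tilde{S}$. Under it, $\varphi$ is induced by the $q$-power Frobenius of $A_{\perf}$ and the given action on $\frako$.

\begin{theorem} \label{T:unique}
Under Hypothesis~\ref{H:affinoid}, suppose that the action on $A$ has height one. Then the subring $\Sh \subseteq \tilde{S}$ is the same for all equivariant lifts over $\frako$ and all $q$. If $\frako = W(k)$, it is stable under the Witt vector Frobenius $\sigma$, so $\varphi$ is an iterate of a $p$-power Frobenius lift on $\Sh$.
\end{theorem}
\begin{proof}
Let $R$ be either the subring coming from a second lift, or $\sigma^{-1}(\Sh)$. Its reduction $A'$ is $A$ or $A^{1/p}$. It suffices to prove by induction that $\Sh \subseteq R + \varpi^n \tilde{S}$ for all $n \geq 1$. Given this for $n$, write $a \in \Sh$ as $a' + \varpi^n a''$ with $a' \in R$. Then $a \mapsto a''$ induces a $\Gamma$-invariant derivation $A \to A_{\perf}/A'$. Since $\Omega_A$ is finitely generated, it takes values in some $A^{1/p^j}/A'$, which is a finite projective $A$-module. For any Shilov point $\alpha$, the base extension of this module to $\ell_\alpha$ is slow. By Lemma~\ref{L:derivations}, the derivation is zero, which gives the inclusion for $n+1$.
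\end{proof}

\begin{hypothesis} \label{H:local}
For the rest of \S\ref{sec:lifts}, let $B$ be a domain which is \'etale over $k[x_2^{\pm 1},\dots,x_n^{\pm 1}]$. Put $x_1 = \pi$, $A = B((\pi))$, and $\ell = (\Frac B)((\pi))$. Suppose that $\Gamma = \Gamma_0$ acts continuously and $k$-linearly on $A$, with each $\gamma-1$ of gain at least $1$. Then $\Gamma$ also acts on $B[1/b]((\pi))$ for every nonzero $b \in B$.
\end{hypothesis}

\begin{remark}
Every action as in Hypothesis~\ref{H:affinoid} has this form near each Shilov point $\alpha$, after restriction to $\Gamma_0$. Indeed, for suitable $b \in A^\circ \setminus \alpha$, the radical of $\pi A^\circ[1/b]$ is prime and generated by one element $t$, and $B = A^\circ[1/b]/(t)$ is \'etale over a torus. By formal smoothness, the completion of $A^\circ[1/b]$ is $B[[t]]$. We then rename $t$ as $\pi$.
\end{remark}

\begin{defn}
Let $\calB$ be the $p$-adically complete \'etale lift of $B$ over $W(k)\langle x_2^{\pm 1},\dots,x_n^{\pm 1}\rangle$. Let $\Sh$ be the $p$-adic completion of $\calB((\pi))$. For $z = \sum b_i \pi^i \in \Sh$, put $w_s(z) = \inf_i \{i + s\ord(b_i)\}$. The elements with $w_s(z) > -\infty$ for some $s$ form a dagger lift $S$ of $A$ over $W(k)$. We write $v$ for the $\pi$-adic valuation on $\calB((\pi))$.

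For a multi-index $a$, let $\theta_a = x^a \partial^a/a!$ be the logarithmic Hasse derivative. It decreases neither $v$ nor $w_s$. Let $\varphi_0$ be the Frobenius lift with $\varphi_0(x_i) = x_i^p$. For $f \in p\Sh^n$, and for $u \in \Sh^n$ with reduction in $\pi B[[\pi]]^n$, the Taylor series
\begin{equation} \label{eq:substitution}
\varphi_f(z) = \sum_a \varphi_0(\theta_a z) f^a, \qquad \tau_u(z) = \sum_a \theta_a(z) u^a
\end{equation}
define a Frobenius lift and an automorphism of $\Sh$. They satisfy $\varphi_f(x_i) = x_i^p(1+f_i)$ and $\tau_u(x_i) = x_i(1+u_i)$. If $u_i$ reduces to $\gamma(x_i)/x_i - 1$ for all $i$, then $\tau_u$ lifts $\gamma$, by \'etaleness.
\end{defn}

\begin{theorem} \label{T:lift}
Under Hypothesis~\ref{H:local}, suppose that the action has height one. After inverting a nonzero element of $B$, the action of $\Gamma$ lifts to a continuous $W(k)$-linear action on $S$ which commutes with a $p$-power Frobenius lift on $S$.
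\end{theorem}
\begin{proof}
Let $D$ be the group of additive maps $\xi: A \to A$ with $\xi(yz) = y^p\xi(z) + z^p\xi(y)$. Since $x_1,\dots,x_n$ is a $p$-basis of $A$, the coordinates $\xi(x_i)/x_i^p$ identify $D$ with $A^n$. The resulting valuation equals $\inf_z (v(\xi z) - pv(z))$, so $\Gamma$ acts on $D$ by isometries. For $\eta \in \Der(A,A)$, write $\eta^{(p)} \in D$ for the map $z \mapsto \eta(z)^p$. Let $V \cong (A/A^p)^n$ be the quotient of $D$ by these maps, and define $V_\ell$ in the same way. Taking $p$-th roots identifies $V_\ell$ with $\Der(\ell,\ell^{1/p}/\ell)$, which is slow by Lemma~\ref{L:derivations}. By Proposition~\ref{P:slow}(b), there is a positive integer $g$ such that the map $\partial = (\gamma_i - 1)_i: V_\ell \to V_\ell^d$ satisfies
\begin{equation} \label{eq:gap}
v(\partial \xi) \leq v(\xi) + g.
\end{equation}

We first arrange that $H^1(\Gamma,V) = 0$. Take $j$ with $p^j > g$. Monomials in the $x_i$ give a basis of $V$ over $A^{p^j}$ which is an orthogonal basis of $V_\ell$ over $\ell_j$. Let $\partial'$ be the $\ell_j$-linear map agreeing with $\partial$ on this basis. Then $\partial - \partial'$ has gain at least $p^j$. So $\partial'$ also satisfies \eqref{eq:gap}, and it has a linear left inverse $H$ of gain at least $-g$. Truncate the matrix entries of $H$ at a high power of $\pi$, and invert in $B$ the denominators of the finitely many remaining coefficients. Then $H$ maps $V^d$ into $V$, and $H\partial - 1$ has positive gain. Hence $H\partial$ is bijective on both $V$ and $V_\ell$, so $\partial\xi \in V^d$ implies $\xi \in V$. Thus $H^1(\Gamma,V)$ injects into $H^1(\Gamma,V_\ell)$, which vanishes by Proposition~\ref{P:slow}(c).

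We next describe the step from $p^h$ to $p^{h+1}$. Suppose that modulo $p^h$ we have a Frobenius lift and a commuting continuous action of $\Gamma$. Choose lifts $\varphi$ and $\tilde{\gamma}$ modulo $p^{h+1}$ using \eqref{eq:substitution}, and define $c_\gamma \in D$ by
\[
\tilde{\gamma} \varphi \tilde{\gamma}^{-1} = \varphi - p^h c_\gamma.
\]
Replacing $\varphi$ by $\varphi + p^h\xi$ and $\tilde{\gamma}$ by $(1 + p^h\eta_\gamma)\tilde{\gamma}$ replaces $c_\gamma$ by
\begin{equation} \label{eq:obstruction}
c_\gamma - (\gamma-1)\xi + \eta_\gamma^{(p)}.
\end{equation}
So the image of $c_\gamma$ in $V$ does not depend on $\tilde{\gamma}$, and it is a continuous cocycle. We may therefore choose $\xi$ and the $\eta_\gamma$ so that \eqref{eq:obstruction} vanishes. Given $\xi$, the $\eta_\gamma$ are unique, so the corrected lifts form a continuous action. By \eqref{eq:gap}, we may choose $\xi$ so that $\xi$ and all the $\eta_{\gamma_i}^{(p)}$ have valuation at least $\min_i v(c_{\gamma_i}) - g$.

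It remains to bound the result of this process. We build $\varphi = \varphi_f$ with $f = \sum_{h \geq 1} f^{(h)}$. For each $\gamma \in \Sigma_0$, we build $\tilde{\gamma} = \tau_u$ with $u = \sum_{h \geq 0} u^{(h)}$. Here $f^{(h)}, u^{(h)} \in p^h\calB((\pi))^n$ and $v(u^{(0)}) \geq 1$. We claim that for $h \geq 1$ we can achieve
\[
v(f^{(h)}) \geq p\beta_h, \qquad v(u^{(h)}) \geq \beta_h, \qquad \beta_h = g - 2gh.
\]
At step $h$, take for $f$ and $u$ the sums of the earlier terms. The coordinates of $p^h c_\gamma \circ \gamma$ are
\[
(1+f_i)(1 + \varphi_f(u_i)) - (1+u_i)^p(1 + \tau_u(f_i)) \pmod{p^{h+1}}.
\]
Expand this using \eqref{eq:substitution}. Each term is a product of factors, each obtained from an entry of some $f^{(j)}$ or $u^{(j)}$ by applying some $\theta_a$ and, in the case of $u^{(j)}$, possibly $\varphi_0$. A factor of index $0$ has $v \geq 0$. A factor of index $j \geq 1$ is divisible by $p^j$ and has $v \geq p\beta_j$.

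In a term which is nonzero modulo $p^{h+1}$, the indices add up to at most $h$. Either at least two of them are positive, or they add up to at most $h-1$. In both cases the term has $v \geq p(2g - 2gh)$. Hence $v(c_\gamma) \geq p(2g-2gh)$, and so $\xi$ and $\eta_\gamma^{(p)}$ have valuation at least $p\beta_h$. Taking $f^{(h)}$ and $u^{(h)}$ to be $p^h$ times coefficientwise lifts of $(\xi(x_i)/x_i^p)_i$ and $(\eta_\gamma(\gamma x_i)/x_i)_i$ proves the claim.

In the limit, for all $s \geq 2g$ we have $w_s(u) \geq 1$ and $w_{ps}(f) \geq 1$. By \eqref{eq:substitution}, $w_{ps}(\varphi z) \geq p w_s(z)$ and $w_s(\gamma z) \geq w_s(z)$ for $\gamma \in \Sigma_0$. The latter inequality defines a closed submonoid of the compact group $\Gamma$, so it holds for all $\gamma \in \Gamma$. Thus $\varphi$ and $\Gamma$ preserve $S$.
\end{proof}

\section{Some examples}

Note first that if a closed subgroup of $\Gamma$ acts with height one, then so does $\Gamma$. A single automorphism can suffice, in any number of variables.

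\begin{example} \label{exa:generic}
Let $\gamma$ be any automorphism of $k[[y_1,\dots,y_n]]$ with
\[
\gamma(y_i) \equiv y_i + y_i^{p+1} \pmod{(y_1,\dots,y_n)^{p+2}}.
\]
Put $\pi = y_1$, $x_i = y_i/y_1$ for $i \geq 2$, and $A = k[x_2^{\pm 1},\dots,x_n^{\pm 1}]((\pi))$. Then $\gamma$ generates an action of $\ZZ_p$ on $A$. On leading terms, $\gamma-1$ acts by the derivation $\sum_i y_i^{p+1} \partial/\partial y_i$. This multiplies $k(y)^p y^a$ by $\sum_i a_i y_i^p$, which is a nonzero $p$-th power unless $p$ divides $a$. Hence $v_p^\flat((\gamma-1)z) = v_p^\flat(z) + p$ for all $z$, and the action has height one. By Theorems~\ref{T:lift} and~\ref{T:main}, after localization $\gamma$ lifts to an $n$-variable Robba ring which admits overconvergent descent.
\end{example}

\begin{example}
Let $N \cong \ZZ_p^n$, and let $\Gamma$ be a closed subgroup of $\GL(N)$. Let $A$ correspond to a connected $\Gamma$-stable rational subset of the locus in $\operatorname{Spa} k[[N]]$ where some coordinate $\pi$ is nonzero. The Iwasawa algebra $\frako[[N]]$ supplies the lift, with $\varphi$ induced by multiplication by $q$ on $N$. We claim that the action has height one if and only if no nonzero vector of $N$ is fixed by an open subgroup.

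Write $[\chi]$ for the element of $\ell = \ell_\alpha$ attached to $\chi \in N$. A basis of $N$ gives a $p$-basis of $\ell$. If some nonzero vector is fixed by an open subgroup, we may take it outside $pN$; then $[\chi] \notin \ell^p$ has infinite rate. Otherwise, by compactness, both $v([\chi]-1)$ and $\min_i \ord_p(\log(\gamma_i)\chi)$ are bounded on $N \setminus pN$. Hence $\rho([\chi]) \leq \lambda$ on $N \setminus pN$ for some $\lambda$. For $p^j > \lambda$, the $\Gamma$-space $\ell/\ell^p$ is the direct sum of the lines $\ell_j[\chi]$ for $\chi \in (N \setminus pN)/p^jN$. Each of these is slow, which proves the claim.

For $N = \ZZ_p$ and $\Gamma = \ZZ_p^\times$, this is the theorem of \cite{cc}. The rings of \cite{du}, and affinoid localizations of those of \cite{ckz, pz}, are also of this type. The scalars $\ZZ_p^\times$ alone force descent in every rank.
\end{example}

\begin{example}
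Let $A$ be the field of norms of a totally ramified Galois extension of a $p$-adic field, with group $\Gamma$ of dimension $d \geq 1$. By Sen's theorem \cite{sen}, $\inf_{\gamma \in \Gamma_m} v(\gamma\pi - \pi)$ has order of magnitude $p^{dm}$. By Taylor expansion, the same holds for every element outside $A^p$. So the action has height one exactly when $d=1$. This agrees with the failure of descent in \cite{fx} and with the existence of the lift in \cite{wei}.
\end{example}

\begin{example} \label{exa:berger}
Take $\frako = W(\FF_q)$ with $q = p^h$ and $h \geq 2$. In Berger's multivariate Lubin--Tate ring \cite{berger-multi}, the absolute Frobenius lift sends each variable $Y$ to $[p](Y)$. It is asked in \cite[Example~10.10]{ked} whether some choice of additional structure gives overconvergent descent. For any $p$-power Frobenius lift $\sigma$, writing $\sigma(Y) = Y^p + pY'$ gives
\[
\sigma^h(Y) \equiv Y^q + p (Y')^{p^{h-1}} \pmod{p^2}.
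\]
However, $([p](Y) - Y^q)/p = Y + \cdots$ is not a $p$-th power modulo $p$. By Theorems~\ref{T:unique} and~\ref{T:main}, no compact $p$-adic Lie group commuting with $\varphi$ gives effective descent on any affinoid localization of this ring.
\end{example}

\section{A locally analytic vector which is not affinoid}

Let $K_\infty/K$ be an infinitely ramified $p$-adic Lie extension, and let $\tE$ be the tilt of its completion. In \cite[Definition~12.9]{ked}, an overconvergent element of $W(\tE)$ is called \emph{affinoid} if it lies in the image of the map $\iota: S \to W(\tE)$ induced by an equivariant map $A \to \tE$. Here $A$ is a smooth affinoid algebra over $\FF_p((\pi))$ and $S$ is a dagger lift. We understand the induced map in the usual way: $S$ carries an absolute $p^a$-power Frobenius lift $\varphi$, and $\iota\varphi = \sigma^a\iota$ for the Witt vector Frobenius $\sigma$.

The assertion of \cite[Conjecture~12.10]{ked} is that the affinoid elements are exactly the locally analytic ones. We take local analyticity with respect to each Gauss norm separately, which is what \cite[Corollary~9.5]{ked} provides for affinoid elements. These are the pro-analytic vectors of \cite{berger-la}; see \cite[\S 1.4]{wei} on this distinction.

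Take $K = \QQ_{p^2}$, and let $K_\infty$ be the Lubin--Tate extension for $f(X) = X^{p^2} + pX$. A compatible system of nonzero torsion points defines a nonzero topologically nilpotent element $y \in \tE$. It has a unique lift $Y \in W(\tE^\circ)$ with $\sigma^2 Y = f(Y)$, on which the Galois group acts by formal multiplication. Both $Y$ and $\sigma Y$ are locally analytic \cite[\S 4]{berger-la}, and hence so is
\[
x = (\sigma Y - Y^p)/p \in W(\tE^\circ).
\]
It is noted in \cite[\S 1.4]{kiyohara} that such quotients are missing from the obvious power series ring. We show that no other choice of ring contains $x$.

\begin{theorem} \label{T:conj}
The locally analytic element $x$ is not affinoid. Hence \cite[Conjecture~12.10]{ked} fails for $K_\infty/K$, for every $r>0$.
\end{theorem}
\begin{proof}
Suppose that $x \in \iota(S)$. After replacing $\varphi$ by its square, we may assume that $a$ is even. Let $f_a$ be the $(a/2)$-fold iterate of $f$. The ring $R = \iota(S)[Y,\sigma Y]$ is a noetherian domain. It is stable under $\sigma^a$, which acts on $Y$ and $\sigma Y$ through $f_a$ and so induces the $p^a$-power map on $R/pR$.

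Choose a minimal prime $\frakp$ over $pR$ contained in $pW(\tE)$; it has height one. Put $\kappa = \Frac(R/\frakp)$. The Frobenius lift gives a map $j: R \to W(\kappa_{\perf})$ which lifts $R \to \kappa$ and commutes with $\sigma^a$. Its kernel is a prime inside $\frakp$ not containing $p$, so $j$ is injective. Let $z \in \kappa$ be the image of $Y$. It is transcendental over $\FF_p$, because $y$ is. Since $x \in R$, the image of $\sigma Y$ in $\kappa$ is $z^p$.

As $f'$ is divisible by $p$, successive approximation gives a unique lift $Z \in W(\FF_p(z)_{\perf})$ of $z$ with $\sigma^2 Z = f(Z)$. For the same reason, a solution of $\sigma^a X = f_a(X)$ in $W(\kappa_{\perf})$ is determined by its reduction. Hence $j(Y) = Z$ and $j(\sigma Y) = \sigma Z$. Put
\[
C = \QQ(Z,\sigma Z) \cap W(\FF_p(z)_{\perf}).
\]
This is a $\sigma$-stable discrete valuation ring with uniformizer $p$. Its residue field $\kappa_0$ lies between $\FF_p(z)$ and $\FF_p(z)_{\perf}$.

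We claim that $\kappa_0$ is finite over $\FF_p(z)$. It is contained in the residue field $\kappa'$ of $\Frac(jR) \cap W(\kappa_{\perf})$, which is finite over $\kappa$ by the Krull--Akizuki theorem for $R_\frakp$. The field $\kappa$ is finitely generated over the fraction field of a quotient of $A$. So by Noether normalization, $\kappa'$ is finite over a field
\[
L = \Frac\bigl(\FF_p((\pi))\langle T \rangle[U]\bigr) \subseteq \FF_p(T,U)((\pi))
\]
for some finite sets of variables $T,U$. If the claim fails, then $z$ is a $p^n$-th power in $\kappa'$ for every $n$. The coefficients of its characteristic polynomial over $L$ then lie in $\bigcap_n L^{p^n} = \FF_p$. This contradicts the transcendence of $z$.

The completion of $C$ is therefore finite over the completion of $\ZZ[Z]_{(p)}$. Let $\Omega$ be its module of continuous differentials modulo torsion. Then $\Omega$ is free of rank one, and $dZ = p^s\omega$ for some generator $\omega$. Since $\sigma$ lifts Frobenius, $\sigma(\Omega) \subseteq p\Omega$, and so $\sigma^2(\omega) \in p^2\Omega$. On the other hand,
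\[
\sigma^2(\omega) = f'(Z)\omega = p(1 + pZ^{p^2-1})\omega,
\]
a contradiction.
\end{proof}

\end{document}
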